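\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\res}{res}

\begin{document}

\begin{center}
{\Large\bf A Landau criterion for factors of binomial sums}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm
{\small\noindent{\bf Abstract.}
Landau's criterion decides whether one product of factorials divides another. We prove a criterion of the same kind for multiple binomial sums. To every binomial sum satisfying $a(pn)\equiv a(n)\pmod p$ for almost all primes $p$, we attach a computable step function $\Delta_a$ such that
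$$\nu_p(a(n))\geq\sum_{j\geq1}\Delta_a(n/p^j)$$
for almost all $p$, and we show that $\Delta_a$ cannot be increased. A factorial ratio divides $a(n)$, apart from powers of finitely many primes, if and only if its Landau function is at most $\Delta_a$. Otherwise the quotient has exponentially large denominators. As an application, we obtain a family of sums containing Calkin's that have binomial coefficients, or Chebyshev's factorial ratio, as factors in this sense.}

\vskip 0.2cm
\noindent{\it Keywords:} binomial sums; divisibility; Landau's criterion; Lucas' theorem; Hodge filtration

\vskip 0.2cm
\noindent{\it AMS Subject Classifications} (2020): 11B65, 05A10, 14F30.

\section{Introduction}

Calkin \cite{Ca} proved that $\sum_k(-1)^k\binom{2n}{k}^r$ is a multiple of $\binom{2n}{n}$ for every $r\geq1$. Guo, Jouhet and Zeng \cite{GJZ} extended this to cyclic products of binomial coefficients. Starting from the moments of Shapiro's Catalan triangle, Guo and Zeng \cite{GZ} obtained
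\begin{equation}\label{eq:gz}
n_1\binom{n_1+n_m}{n_1}\ \Big|\ 2\sum_{k\geq1}k^{2r+1}\prod_{i=1}^m\binom{n_i+n_{i+1}}{n_i+k}\qquad(n_{m+1}=n_1).
\end{equation}
Related results can be found in \cite{CP,GW,PS}. Their proofs use identities or congruences adapted to the sum at hand, and they leave a general question open: which ratios of factorials divide a given binomial sum?

For a single term the answer is due to Landau \cite{La}. By a \emph{factorial ratio} we mean
$$
h(n)=\frac{\prod_i(\alpha_in)!}{\prod_i(\beta_in)!},\qquad \sum_i\alpha_i=\sum_i\beta_i,
$$
with positive integers $\alpha_i,\beta_i$. Its \emph{Landau function} $\Delta_h(x)=\sum_i\lfloor\alpha_ix\rfloor-\sum_i\lfloor\beta_ix\rfloor$ has period $1$, and Legendre's formula for the $p$-adic valuation gives
\begin{equation}\label{eq:leg}
\nu_p(h(n))=\sum_{j\geq1}\Delta_h(n/p^j).
\end{equation}
Landau's criterion says that one factorial ratio divides another for all $n$ exactly when its Landau function is pointwise no larger.

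We shall construct a Landau function for sums. A \emph{binomial sum} is an integer sequence of the form
\begin{equation}\label{eq:diag}
a(n)=[z_1^n\cdots z_d^n]\,\frac PQ,\qquad P,Q\in\Q[z_1,\ldots,z_d],\quad Q(0)=1.
\end{equation}
By a theorem of Bostan, Lairez and Salvy \cite{BLS}, these are exactly the integer sequences that can be built from binomial coefficients, geometric sequences and the Kronecker delta by sums, products, affine changes of indices and indefinite summation. We say that $a$ has the \emph{Gauss property} if, for all but finitely many primes $p$,
$$
a(pn)\equiv a(n)\pmod p\qquad(n\geq1).
$$
It has the \emph{Lucas property} if $a(0)=1$ and, for all but finitely many $p$, we have $a(k+pn)\equiv a(k)a(n)\pmod p$ for $0\leq k<p$ and $n\geq0$.

The Gauss property holds for the constant terms of the powers of any Laurent polynomial over $\Z$. It also holds for Calkin's sums and for the Ap\'ery, Franel and Domb numbers. The sum in \eqref{eq:gz} with $r=0$, $m\geq2$ and $n_i=c_in$ has it after division by $n$. This follows from Lucas' theorem and the identity
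$$
\frac kn\binom{n_1+n_2}{n_1+k}=(c_1+c_2)\binom{n_1+n_2-1}{n_1+k-1}-c_1\binom{n_1+n_2}{n_1+k}.
$$

\begin{thm}\label{thm:main}
Let $a$ be a binomial sum with the Gauss property, with $a(n)\neq0$ for some $n\geq1$. There exist positive integers $L,N$ and a function $\Delta_a:\mathbb R\to\{0,1,\ldots,d\}$ of period $1$, constant on each interval $[k/L,(k+1)/L)$ and zero at $0$, with the following properties.
\begin{itemize}
\item[\rm(i)] For all primes $p\nmid N$ and all $n\geq1$,
$$
\nu_p(a(n))\geq\sum_{j\geq1}\Delta_a(n/p^j).
$$
\item[\rm(ii)] For each of these intervals $I\subset[0,1)$ there are integers $m\geq0$ and $C\geq1$ such that, for all sufficiently large primes $p$, any $C$ consecutive integers $n$ with $n/p\in m+I$ include one with $\nu_p(a(n))=\Delta_a(n/p)$.
\item[\rm(iii)] The function $\Delta_a$ is determined by $a$, and an algorithm computes it from $P$ and $Q$.
\end{itemize}
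\end{thm}

\begin{thm}\label{thm:crit}
Let $a$ and $N$ be as in Theorem \ref{thm:main}. For every factorial ratio $h$, the following conditions are equivalent, and hence decidable:
\begin{itemize}
\item[\rm(a)] $\Delta_h(x)\leq\Delta_a(x)$ for all $x$;
\item[\rm(b)] $a(n)/h(n)\in\Z[1/N]$ for all $n\geq1$;
\item[\rm(c)] there are infinitely many primes $p$ such that $a(n)/h(n)$ is $p$-integral for all $n\geq1$;
\item[\rm(d)] the denominator of $a(n)/h(n)$ is $e^{o(n)}$.
\end{itemize}
When they hold, the denominator of $a(n)/h(n)$ is bounded by a polynomial in $n$.
\end{thm}

\begin{rmk}
The integer $N$ does not depend on $h$. We do not treat the primes dividing $N$, so exact divisibility at those primes needs a separate argument. Theorem \ref{thm:crit} is false without the Gauss property; see Section \ref{sec:end}.
\end{rmk}

In practice, a congruence modulo $p$ is often enough to bound $\Delta_a$ from below, and the theorems then supply all the prime powers. Here is an example.

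\begin{thm}\label{thm:calkin}
Let $u$ be a binomial sum with the Lucas property. Let $r\geq1$ and $\kappa\geq2$, and let $\zeta$ be a primitive $\kappa$-th root of unity. Then
$$
c(n)=\sum_{k_1+\cdots+k_\kappa=n}\zeta^{k_1+2k_2+\cdots+\kappa k_\kappa}\binom{n}{k_1,\ldots,k_\kappa}^ru(k_1)\cdots u(k_\kappa)
$$
is an integer, and there is an $N$ such that $c(\kappa n)$ is divisible in $\Z[1/N]$ by $\binom{\kappa n}{in}$ for all $n\geq 1$ and $0<i<\kappa$. If $\kappa=30$, it is also divisible in $\Z[1/N]$ by Chebyshev's ratio $\frac{(30n)!\,n!}{(15n)!(10n)!(6n)!}$.
\end{thm}

Calkin's sums are the case $\kappa=2$, $u=1$. For $\kappa=2$, $r=1$ and the Franel numbers $u(n)=\sum_k\binom nk^3$, we get
$$
c(2)=6\binom21,\qquad c(4)=66\binom42,\qquad c(6)=870\binom63.
$$

\begin{rmk}
The closest earlier valuation bounds that we know are due to Delaygue \cite{De}. For certain sums with the Lucas property and a recurrence of a special shape, he bounds $\nu_p(a(n))$ from below by the number of base-$p$ digits $k$ of $n$ with $p\mid a(k)$. For a single factorial ratio, Landau's criterion has been expressed through lattice polytopes and Hodge numbers by Adolphson and Sperber \cite{AS} and by Rodriguez Villegas \cite{RV}.

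Our proof builds on the difference modules of Loeser and Sabbah \cite{LS}, on Dwork's principle that Frobenius depends analytically on an exponent \cite{Dw}, and on Mazur's theorem relating Frobenius to the Hodge filtration \cite{Ma,BO}. Beukers and Vlasenko \cite{BV} apply Frobenius to coefficients of rational functions, and Lam and Litt \cite{LL} derive Hodge-theoretic conditions from the integrality of solutions of Picard--Fuchs equations.
\end{rmk}

Section \ref{sec:frob} constructs the Frobenius map. Theorem \ref{thm:main} is proved in Sections \ref{sec:lower} and \ref{sec:sharp}, and Theorem \ref{thm:crit} in Section \ref{sec:crit}. Section \ref{sec:cons} contains Theorem \ref{thm:calkin} and other consequences, and Section \ref{sec:end} some open problems.

\section{A Frobenius map for binomial sums}\label{sec:frob}

``For large $p$'' means for all but finitely many primes. We put $R=\Z[1/N]$, and we enlarge $N$ finitely many times as the proof proceeds.

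Let $g=(z_1\cdots z_d)^{-1}$ and $U=\operatorname{Spec}R[z_1^{\pm1},\ldots,z_d^{\pm1},Q^{-1}]$. For a form $\omega=f\,\dd\log z_1\wedge\cdots\wedge\dd\log z_d$ on $U$, let $\ct\omega$ be the constant term of the Laurent expansion of $f$ at the origin. It vanishes on exact forms. If $\eta$ is the form with $f=P/Q$, then $a(n)=\ct(g^n\eta)$.

By resolution of singularities \cite{BM}, $U$ is the complement of a relative simple normal crossing divisor $D=\sum D_i$ in a smooth projective $R$-scheme $X$. Write $\operatorname{div}g=\sum\epsilon_iD_i$, and let $L$ be a positive common multiple of the nonzero $\epsilon_i$. We assume that $L\mid N$. We consider only divisors $E=\sum e_iD_i$ with $e_i\leq0$ whenever $\epsilon_i=0$. For such a divisor and an indeterminate $s$, put
$$
\Omega_E^q=\Omega_X^q(\log D)\otimes\mathcal O(-E),\qquad
K_E=\bigl(\Omega_E^\bullet[s],\ \dd+s\,\dd\log g\wedge\bigr),
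$$
and $\Lambda(E)=\mathbb H^d(X,K_E)$. By Cartan's formula, contraction with the logarithmic normal vector field of $D_i$ shows that
\begin{equation}\label{eq:hom}
\text{multiplication by $e_i+\epsilon_is$ is homotopic to zero on $K_E/K_{E+D_i}$.}
\end{equation}
Thus $\Lambda(E+D_i)\to\Lambda(E)$ is bijective after inverting $e_i+\epsilon_is$. In particular, all the spaces $\Lambda(E)\otimes\Q(s)$ are identified with one finite-dimensional $\Q(s)$-vector space $H$.

For real $x$, let $E(x)=\lceil x'\operatorname{div}g\rceil$, where $x'>x$ is sufficiently close to $x$, and let $\Lambda_x=\Lambda(E(x))$. Let $F_j\Lambda_x$ be the image of $\mathbb H^d$ of the subcomplex of forms of degree at least $d-j$. These modules depend only on $\lfloor Lx\rfloor$. The rule $\omega(s)\mapsto g\,\omega(s+1)$ defines a bijection $\tau$ of $H$ with $\tau F_j\Lambda_x=F_j\Lambda_{x+1}$.

\begin{lem}\label{lem:free}
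The $R[s]$-module $\Lambda_x$ has a basis $v_1,\ldots,v_\mu$, with degrees $j_k\in\{0,\ldots,d\}$, such that $F_j\Lambda_x$ is spanned by the $v_k$ with $j_k\leq j$. Moreover, $v_k$ is represented by a \v Cech cocycle in which the coefficient of $s^i$ involves only forms of degree at least $d-j_k+i$.
\end{lem}

\begin{proof}
Up to multiplication by powers of $g$ there are finitely many sheaves $\Omega^q_{E(x)}$, so we may assume that all their cohomology groups are free over $R$. For rational $x'$ as above, the connection $\dd-x'\,\dd\log g$ on $\mathcal O(-E(x))$ has finite monodromy and residues $\lceil x'\epsilon_i\rceil-x'\epsilon_i\in[0,1)$. For such a connection, the Hodge-to-de Rham spectral sequence degenerates at its first page \cite[Theorem 3.2]{EV}, \cite{Ti}. A first nonzero differential in the spectral sequence of $K_{E(x)}$ would be a polynomial matrix vanishing at the infinitely many points $s=-x'$. Hence this spectral sequence degenerates as well.

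It remains to lift a basis of each $H^j(X,\Omega_{E(x)}^{d-j})$. Start from a \v Cech cocycle independent of $s$, and correct it successively in higher form degrees. At the $i$-th step the obstruction has degree at most $i$ in $s$. By degeneration it is a \v Cech coboundary, coefficient by coefficient. So the $i$-th correction can be chosen of degree at most $i$.
\end{proof}

Let $\Lambda^\circ\subset H$ be the image of $\Lambda(E)$ for the zero divisor. By \eqref{eq:hom}, there is an $e\geq0$ with
\begin{equation}\label{eq:circ}
s^e\Lambda^\circ\subset\Lambda_0\subset\Lambda^\circ,
\end{equation}
and for $x<y$,
\begin{equation}\label{eq:comp}
\text{$\Lambda_x$ and $\Lambda_y$ agree after inverting all $s+\theta$ with $\theta\in L^{-1}\Z\cap(x,y]$.}
\end{equation}
Restricting a class $v\in\Lambda(E)$ to the affine scheme $U$ gives a $d$-form $v(s)$, defined modulo the image of the differential. Therefore its \emph{values}
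$$
v[m]=\ct\bigl(g^mv(m)\bigr)\in R\qquad(m=0,1,2,\ldots)
$$
are well defined, and $(\tau v)[m]=v[m+1]$. By \eqref{eq:comp}, the $\Lambda_x$ with $x\geq0$ have the same localization at $s=m$ over $\Q$, and $v[m]$ does not depend on the choice of $x$.

We need two more pieces of notation. For a prime $p$, let
$$
B=\Bigl\{\sum c_is^i\in\Z_p[[s]]:\nu_p(c_i)-i/3\to\infty\Bigr\},\qquad
\Bigl\|\sum c_is^i\Bigr\|=\max_i|c_i|_p\,p^{i/3}.
$$
Then $B/pB=\F_p[s]$, and $B[1/p]$ is the ring of analytic functions on the closed disc of radius $p^{1/3}$. It is a principal ideal domain, its nonzero elements have finitely many zeros, and $\|uf\|=|u(0)|_p\|f\|$ for every unit $u$. Let $\K$ be its fraction field, and let $\sigma$ be the substitution $s\mapsto ps$.

Next, let $Y$ be a finite-dimensional $\Q$-vector space with an increasing filtration $F$, and choose an adapted basis $y_k$ with degrees $j_k$. We write $Y_p$ for the $\Z_p$-span of the $y_k$, and $Y^{(p)}$ for the $\Z_p$-span of the $p^{j_k}y_k$. For large $p$, both lattices are independent of the basis. They are then also compatible with any given subspace, quotient, tensor product or $\Hom$.

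\begin{lem}\label{lem:frob}
For large $p$ there is a $\sigma$-semilinear map $\Phi$ on $H\otimes\K$ with the following properties.
\begin{itemize}
\item[\rm(a)] For every $x$, the set $\Phi\Lambda_{px}$ generates the $B$-module $\sum_jp^jF_j\Lambda_x\otimes B$.
\item[\rm(b)] We have $\Phi\tau^p=\tau\Phi$, and $(\Phi v)[m]=v[pm]$ for $v\in\Lambda_{px}\otimes B$ and $x,m\geq0$.
\item[\rm(c)] In a fixed basis of $\Lambda_0$, the matrix of $\Phi$ and its inverse have entries in $B[1/p]$ of norm at most $p^c$, with $c$ independent of $p$. For the basis of Lemma \ref{lem:free} one can take $c=d$.
\item[\rm(d)] For each $\ell\geq1$, the space $J=(\Lambda^\circ/s^\ell\Lambda_0)\otimes\Q$ has a filtration with $F_{-1}J=0$ such that, for $p$ large in terms of $\ell$, the map $\Phi$ acts on $J\otimes\Q_p$ and $\Phi J_p=J^{(p)}$.
\end{itemize}
\end{lem}

\begin{proof}
We follow the crystalline proof of Mazur's theorem, keeping track of $s$. Assume that $p\geq\max\{5,2d\}$.

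\emph{Construction.} Cover $X$ by finitely many affine open sets $X_i$, each with \'etale coordinates that are units or local equations of the components of $D$. Let one of them be $U$, with coordinates $z_1,\ldots,z_d$. Raising the coordinates to the $p$-th power lifts Frobenius to the $p$-adic completion of $X_i$.

For a nonempty set $S$ of indices, let $X_S$ be the $p$-adic completion of $\bigcap_{i\in S}X_i$. Take the logarithmic divided power envelope of $X_S$ in $\prod_{i\in S}X_i$, adjoin one more divided power variable $w_0$, and complete for the divided power filtration. Call the result $\mathcal D_S$. Fix $i\in S$, and identify $\mathcal O(X_S)$ with its pullback from the $i$-th factor. By \cite[Proposition 6.5]{Kato}, $\mathcal D_S$ is the ring of all formal sums
$$
\sum_\alpha c_\alpha\frac{w^\alpha}{\alpha!},\qquad c_\alpha\in\mathcal O(X_S).
$$
Here $1+w_1,1+w_2,\ldots$ are the quotients of the coordinates of the other factors by the same functions pulled back from the $i$-th factor. Put $\tilde g=(1+w_0)g$. When $i$ changes, we change the variable $w_0$ so as to keep $\tilde g$ fixed. Then $(\mathcal D_S,\tilde g)$ is functorial in $S$.

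The chosen lifts and the rule $\tilde g\mapsto\tilde g^p$ define an endomorphism $\Fr$ of $\mathcal D_S$. Indeed, $1+\Fr(w_k)\equiv(1+w_k)^p\equiv1\pmod p$, so the substitution converges $p$-adically.

Let $\mathcal C$ be the total \v Cech complex of the logarithmic de Rham complexes of the $\mathcal D_S$, twisted by $\mathcal O(-E)$. Let $\Fil^n$ consist of the sums of terms whose order in $w$ plus form degree is at least $n$. Since $\Fr$ is divisible by $p$ on $1$-forms,
\begin{equation}\label{eq:div}
\Fr\text{ is divisible on }\Fil^n\text{ by }p^{\langle n\rangle},\qquad
\langle n\rangle=\min_{n'\geq n}\bigl(n'-\nu_p(n'!)\bigr),
\end{equation}
where $\langle n\rangle=0$ for $n<0$. Using $\nu_p(n!)\leq n/(p-1)$ and $p\geq2d$, we get
\begin{equation}\label{eq:est}
\langle t+i\rangle\geq t+i-\frac{2i}{p-1}\qquad(t\leq d,\ i\geq0).
\end{equation}

Let $\res$ be restriction to $w=0$. On each $X_S$, integration in the variables $w$ is a homotopy between the identity and $\res$, and it preserves $\Fil$. For $t\leq d$, let $\mathcal C_t$ be the complex of formal series $\sum s^ic_i$ with $c_i\in\Fil^{t+i}$, with differential $\dd+s\,\dd\log\tilde g\wedge$. On each $X_S$, multiplication by
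$$
(1+w_0)^s=\sum_ns(s-1)\cdots(s-n+1)\frac{w_0^n}{n!}
$$
is an automorphism of this space of series which replaces $\tilde g$ by $g$ in the differential. Hence $\res$ is a quasi-isomorphism from $\mathcal C_t$ to the corresponding subcomplex of the \v Cech complex of $K_E$ on the completion of $X$. So $\bigcup_t\mathcal C_t$ computes $\Lambda(E)\otimes\Z_p$. For $E=E(x)$, Lemma \ref{lem:free} shows that $v_k$ comes from $\mathcal C_{d-j_k}$.

For $E'\leq pE$, define
$$
\phi\Bigl(\sum s^ic_i\Bigr)=\sum(s/p)^i\res\Fr(c_i).
$$
This is a chain map to the \v Cech complex of $K_{E'}$ with power series coefficients. By \eqref{eq:div} and \eqref{eq:est}, it maps $\mathcal C_t$ to $p^t$ times the complex with coefficients in the local ring
$$
B_1=\Bigl\{\sum c_is^i\in\Q_p[[s]]:\nu_p(c_i)\geq-\frac{2i}{p-1}\Bigr\}.
$$
Comparing Hodge spectral sequences, we see that the $d$-th cohomology of this last complex is $\Lambda(E')\otimes B_1$ after inverting $p$. For $E'=E(px)$ this holds integrally, by freeness.

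The maps $\phi$ are compatible with changes of $E$ and $E'$, so they define a single $\sigma^{-1}$-semilinear map on $H$. Since $\Fr(\tilde g)=\tilde g^p$, we have $\phi\tau=\tau^p\phi$. On the chart $U$ the lift is $z\mapsto z^p$, which gives $(\phi v)[pm]=p^dv[m]$.

\emph{A quasi-isomorphism.} Suppose that $E=\lceil E'/p\rceil$ and $d+\ell\leq p$. By \eqref{eq:div}, $p^{-d}\phi$ maps the complex
$$
\mathcal G_\ell=\bigoplus_{i<\ell}s^i\sum_{n\leq d+i}p^{d+i-n}\Fil^n
$$
to the completed \v Cech complex of $K_{E'}/s^\ell$. We claim that this map is a quasi-isomorphism.

It suffices to check this on each $X_S$ and on the graded pieces for the powers of $s$. By the homotopy above, the map there becomes
$$
(\Omega_E^\bullet,p\,\dd)\longrightarrow(\Omega_{E'}^\bullet,\dd),\qquad
\omega\mapsto p^{-q}\Fr(\omega)\quad(\omega\in\Omega^q_E).
$$
Modulo $p$, this is the logarithmic Cartier isomorphism $\Omega_E^q\cong\mathcal H^q(\Omega_{pE}^\bullet)$ of \cite[Theorem 7.2]{Katz}, followed by the inclusion $\Omega_{pE}^\bullet\subset\Omega_{E'}^\bullet$. The inclusion is a quasi-isomorphism modulo $p$ by \eqref{eq:hom} at $s=0$, because no multiple of $p$ lies in $[e_i',p\lceil e_i'/p\rceil)$. Both complexes are $p$-adically complete and torsion-free, and the claim follows.

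\emph{Conclusion.} Take $E=E(x)$ and $E'=E(px)$, so that $E=\lceil E'/p\rceil$. We have
$$
\phi(v_k)=p^{d-j_k}v_k',\qquad v_k'\in\Lambda_{px}\otimes B_1.
$$
By Lemma \ref{lem:free}, the classes $p^{j_k}v_k(0)$ form a basis of $H^d(\mathcal G_1)$. The claim with $\ell=1$ shows that the $v_k'$ form a basis at $s=0$, and hence over $B_1$. Define $\Phi=p^d\phi^{-1}$, that is,
$$
\Phi\Bigl(\sum f_kv_k'\Bigr)=\sum\sigma(f_k)\,p^{j_k}v_k,
$$
and extend it from $H$ to $H\otimes\K$. The elements of $\sigma B_1$ lie in $B$ and have norm at most $1$. This proves (a), (b) and (c).

For (d), take $x=0$, and filter $(s^{-e}\Lambda_0/s^\ell\Lambda_0)\otimes\Q$ by giving $s^iv_k$ the degree $i+j_k$. For large $p$, the $s^iv_k'$ form a $\Z_p$-basis of the standard lattice in this space, and $\Phi(s^iv_k')=p^{i+j_k}s^iv_k$. The subspace $J\otimes\Q_p$ is stable, by the construction with $E=E'=0$. Thus $\Phi J_p=J^{(p)}$ for the induced filtration.

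Finally, the claim with $E=E'=0$ shows that $p^d\phi^{-1}$ is integral on $\mathbb H^d(X,K_E/s^{\ell+e})\otimes\Z_p$ for large $p$. By \eqref{eq:circ}, $\Lambda^\circ/s^\ell\Lambda_0$ is a subquotient of this cohomology group. So $J^{(p)}\subset J_p$ for large $p$, which means that $F_{-1}J=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(i)}\label{sec:lower}

We first show that $\Phi$ preserves the linear relations among the sequences $v[m]$. The lemma is stated in a form that will be used again in Section \ref{sec:sharp}.

Let $\Lambda$ be a free $R[s]$-module of rank $\mu$ with a fixed basis. The degree and the norm of a vector are the maxima of those of its coordinates. Suppose that $\Lambda\otimes\Q(s)$ carries a bijection $\tau$, semilinear for $s\mapsto s+1$, such that all $\tau^m\Lambda$ with $m\geq0$ have the same localization at $s=0$ over $\Q$. Suppose that, for large $p$, the space $\Lambda\otimes\K$ carries a $\sigma$-semilinear map $\Phi$ satisfying $\Phi\tau^p=\tau\Phi$ and the bound in Lemma \ref{lem:frob}(c). Let
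$$
\beta:\Lambda\otimes\Q\longrightarrow s^{-e}\Q[s]/s^\ell\Q[s]
$$
be a $\Q[s]$-linear map whose extension to $\Lambda\otimes\Q_p[[s]]$ satisfies $\beta\Phi=\sigma\beta$. Put
$$
Z=\{v\in\Lambda\otimes\Q:\beta(\tau^mv)=0\text{ for all }m\geq0\}.
$$

\begin{lem}\label{lem:rel}
{\rm(a)} If $v\in\Lambda\otimes\Q$ and $\beta(\tau^mv)=0$ for all large $m$, then $v\in Z$. In particular, $Z$ is saturated and $Z\otimes\Q(s)$ is stable under $\tau$.

{\rm(b)} Given $C$ and $m_0$, there is an $m_1$ such that the following holds for large $p$. If $v\in\Lambda\otimes B$, its reduction modulo $p$ has degree at most $C$, and $\beta(\tau^mv)\equiv0\pmod p$ for $m_0\leq m\leq m_1$, then that reduction comes from an element of $Z\cap\Lambda$ of degree at most $C$.

{\rm(c)} For large $p$, the space $Z\otimes\K$ is stable under $\Phi$. It is spanned by elements of $Z$ of degree at most $6c\mu$.
\end{lem}

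\begin{proof}
(a) The vectors $v\in\Lambda\otimes\Q(s)$ with $\beta(\tau^mv)=0$ for all large $m$ form a $\tau$-stable subspace $Y$. Apply a high power of $\tau$ to a basis of $Y\cap(\Lambda\otimes\Q)$. The resulting vectors are killed by $\beta$, and they generate the localization of this module at $s=0$. That localization contains $\tau^mv$ for every $v\in Y\cap(\Lambda\otimes\Q)$ and every $m\geq0$.

(b) On the finite-dimensional space of vectors of degree at most $C$, finitely many of the conditions $\beta(\tau^mv)=0$ with $m\geq m_0$ cut out $Z$, by (a). The kernel of this fixed rational linear system commutes with reduction modulo large primes.

(c) Define $\hat Z\subset\Lambda\otimes B[1/p]$ by the same conditions as $Z$, and let $k$ be its rank. The proof of (a) shows that $\hat Z$ is saturated. We have $\Phi\hat Z\subset\hat Z$, because $\beta(\tau^m\Phi v)=\sigma\beta(\tau^{pm}v)$. It suffices to find $k$ independent elements of $Z$ of degree at most $6c\mu$.

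Let $\xi$ generate $\bigwedge^k\hat Z$. Its coordinates are coprime, and we scale them to lie in $B$ but not all in $pB$. The coordinates of $\Phi\xi$ are also coprime, so $\Phi\xi=u\xi$ for a unit $u$. Evaluation at $s=0$ gives $|u(0)|_p\geq p^{-ck}$. Therefore
$$
\|\xi\|\leq p^{ck}\|\Phi\xi\|\leq p^{2ck}\|\sigma\xi\|\leq p^{2ck}.
$$
It follows that the reduction of $\xi$ modulo $p$ has degree at most $6ck$. Contracting $\xi$ with suitable products of $k-1$ coordinate functionals gives $k$ elements of $\hat Z$ whose reductions are independent over $\F_p(s)$ and have degree at most $6ck$. By (b), these reductions come from elements of $Z$ of degree at most $6c\mu$.
\end{proof}

Apply the lemma to $\Lambda_0$ and $\beta(v)=v[0]$. Then $Z$ consists of the vectors all of whose values vanish. \emph{From now on we replace $H$ by $H/(Z\otimes\Q(s))$, and $\Lambda_x$, $F_j\Lambda_x$, $\Lambda^\circ$ by their images.} After enlarging $N$, the $\Lambda_x$ are still free. By Lemma \ref{lem:rel}, the values $v[m]$ and the maps $\tau$ and $\Phi$ descend. Statements \eqref{eq:circ} and \eqref{eq:comp} and Lemma \ref{lem:frob} remain true, possibly with a different constant $c$. A nonzero vector now has infinitely many nonzero values.

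We denote the class of $\eta$ in $H$ by $a$. It is nonzero, since the Gauss property forces $a(n)\neq0$ for infinitely many $n$. Let $M$ be the $\Q(s)$-span of the $\tau^ia$, and let $r=\dim M$. Let $H_j(x)$ be the $\Q(s)$-span of $F_j\Lambda_x$. We define
\begin{equation}\label{eq:delta}
\Delta_a(x)=\min\{j:M\cap H_j(x)\neq0\}.
\end{equation}
This function takes values in $\{0,\ldots,d\}$ and depends only on $\lfloor Lx\rfloor$. It has period $1$ because $\tau M=M$. The next lemma is where the Gauss property is used.

\begin{lem}\label{lem:gauss}
After enlarging $N$, the vector $b=s^ea$ lies in $\Lambda_0$. For large $p$ and all $k\geq0$, the vector $b_k=s^e\Phi^ka$ lies in $\Lambda_0\otimes B$ and is congruent to $b$ modulo $p$.
\end{lem}

\begin{proof}
The form $\eta$ is a section of $\Omega^d_{-tD}$ for some $t\geq0$. By \eqref{eq:hom}, there is a $q\in\Z[s]$ with $q(0)\neq0$ and $qa\in\Lambda^\circ$. Thus $qb\in\Lambda_0$, and $b[m]=m^ea(m)$ for all $m$ at least some $m_0\geq1$.

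We use induction on $k$. We have $\Phi(qb)=p^eq(ps)b_1$, where $q(ps)$ is a unit of $B$ of norm $1$. For $k\geq1$ we have $\Phi b_k=p^eb_{k+1}$. In either case Lemma \ref{lem:frob} shows that $p^eb_{k+1}$ lies in $\Lambda_0\otimes B$ and has norm at most $p^c$. Hence
$$
v=p^eq\,(b_{k+1}-b)
$$
lies in $\Lambda_0\otimes B$. Modulo $p^{e+1}$, its degree is bounded independently of $p$ and $k$. For $m\geq m_0$,
$$
v[m]=p^eq(m)m^e\bigl(a(p^{k+1}m)-a(m)\bigr)\equiv0\pmod{p^{e+1}}.
$$
Applying Lemma \ref{lem:rel}(b) $e+1$ times, now with $Z=0$, gives $v\equiv0\pmod{p^{e+1}}$. So $b_{k+1}$ is integral and $qb_{k+1}\equiv qb\pmod p$. In particular, $q$ divides $qb$ modulo every large prime, and hence over $\Q$. Both assertions follow.
\end{proof}

Let $\mathcal O$ be the localization of $B$ at $pB$. It is a discrete valuation ring with fraction field $\K$ and residue field $\F_p(s)$. By \eqref{eq:comp}, the lattice $\Lambda_x\otimes\mathcal O$ does not depend on $x$, so $\tau$ acts on it. For a subspace $Y\subset H\otimes\K$, let $\overline Y$ be the reduction modulo $p$ of its intersection with this lattice. It has the same dimension as $Y$. For large $p$, the reductions of $b,\tau b,\ldots,\tau^{r-1}b$ form a basis of $\overline M$, and
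\begin{equation}\label{eq:disj}
\overline M\cap\overline{H_j(x)}=0\qquad\text{for all $x$ and all $j<\Delta_a(x)$.}
\end{equation}
By periodicity, this involves only finitely many conditions on $p$.

Let $M_k$ be the $\K$-span of $\Phi^kM$. It has dimension at most $r$, is stable under $\tau$, and contains $b_k$. Lemma \ref{lem:gauss} therefore gives $\overline{M_k}=\overline M$ for every $k$. We claim that
\begin{equation}\label{eq:step}
\Phi\bigl(M_k\cap(\Lambda_{px}\otimes B)\bigr)\subset p^{\Delta_a(x)}\bigl(M_{k+1}\cap(\Lambda_x\otimes B)\bigr).
\end{equation}
Suppose that a vector on the left equals $p^iv$, where $i<\Delta_a(x)$ and $v\in\Lambda_x\otimes B$ is nonzero modulo $p$. By Lemma \ref{lem:frob}(a), the reduction of $v$ lies in $\overline{H_i(x)}$. It also lies in $\overline{M_{k+1}}=\overline M$, contrary to \eqref{eq:disj}. This proves \eqref{eq:step}.

Now let $n\geq m_0$, and write $n=p^kn'$ with $p\nmid n'$. For every $l\geq0$, Lemma \ref{lem:frob}(b) gives
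$$
(n')^ea(n)=b_k[n']=(\Phi^l\tau^{n'}b_k)[0].
$$
Since $\tau^{n'}b_k\in M_k\cap(\Lambda_{n'}\otimes B)$, we may apply \eqref{eq:step} $l$ times to obtain
$$
\nu_p(a(n))\geq\sum_{j=1}^l\Delta_a(n'/p^j).
$$
If $\Delta_a(0)$ were positive, letting $l\to\infty$ would give $a(n)=0$ for all $n\geq m_0$. Hence $\Delta_a(0)=0$, and by periodicity $\sum_{j\geq1}\Delta_a(n'/p^j)=\sum_{j\geq1}\Delta_a(n/p^j)$. This proves (i) for $n\geq m_0$. For $n<m_0$ and $p>Lm_0$, the right-hand side of (i) is zero. \qed

\section{Proof of Theorem \ref{thm:main}(ii) and (iii)}\label{sec:sharp}

We do not know that $\Phi$ preserves $M$, so (ii) does not follow directly from Lemma \ref{lem:frob}(a). Instead, we shall write $M$ as the image of a space that $\Phi$ does preserve.

Let $I=[x,x+1/L)$ and $\delta=\Delta_a(x)$. Choose a nonzero $v\in M\cap F_\delta\Lambda_x$ and an integer $m\geq0$ with $v[m]\neq0$.

By \eqref{eq:comp}, all $\Lambda_y\otimes\Q$ with $y\geq0$ have the same fibre $W$ at $s=0$. Let $W_y\subset W$ be the lattice given by $\Lambda_y$, and let $V\subset W$ be the fibre of $M$. Thus $\dim V=r$. Filter $W$ by the images of the $F_j\Lambda_{m+x}\otimes\Q$. Let $\gamma:W\to\Q$ be the functional given by the value at $0$. The vector $v_0=(\tau^mv)(0)$ satisfies
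$$
v_0\in V\cap F_\delta W,\qquad\gamma(v_0)\neq0.
$$
The map $\Phi$ acts linearly on $W\otimes\Q_p$, and $\gamma\Phi=\gamma$. For large $p$, Lemma \ref{lem:frob}(a) gives
\begin{equation}\label{eq:fib}
\Phi(W_n\otimes\Z_p)=W^{(p)}\qquad\text{whenever }n/p\in m+I.
\end{equation}

Let $J$ be as in Lemma \ref{lem:frob}(d), and let $w\in J$ be the class of $a$. By Lemma \ref{lem:gauss}, $\Phi w\equiv w\pmod{pJ_p}$ for large $p$. Since $\Phi w\in J^{(p)}$, the vector $w$ lies in $F_0J$ modulo every large prime. Hence $w\in F_0J$.

\begin{lem}\label{lem:univ}
For a suitable $\ell$, there is a $\tau$-stable $\Q(s)$-subspace $\mathcal P\subset\Hom_\Q(J,H)$ whose fibre $\A\subset\Hom(J,W)$ at $s=0$ satisfies $\A w=V$ and $\Phi(\A\otimes\Q_p)\Phi^{-1}=\A\otimes\Q_p$ for large $p$.
\end{lem}

\begin{proof}
Give the dual space $H^\vee$ the contragredient actions of $\tau$ and $\Phi$, and let $\tau$ act trivially on $J$. Apply Lemma \ref{lem:rel} to the lattice $J\otimes_\Q\Lambda_0^\vee$, with an integral structure on $J$, and to the natural pairing
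$$
\beta(u\otimes\lambda)=\langle\lambda,u\rangle\in s^{-e}\Q[s]/s^\ell\Q[s].
$$
Let $\mathcal P$ be the annihilator of the resulting module $Z$ under the duality between $J\otimes H^\vee$ and $\Hom_\Q(J,H)$. It is stable under $\tau$, and $\mathcal P\otimes\K$ is stable under $\Phi$. This gives the stability of $\A\otimes\Q_p$.

The annihilator $Y_\ell\subset H^\vee$ of $\mathcal Pw$ is stable under $\tau$. Its intersection with $\Lambda_0^\vee$ consists of the $\lambda$ such that $\langle\tau^i\lambda,a\rangle\in s^\ell\Q[[s]]$ for all $i\geq0$. The spaces $Y_\ell$ decrease with $\ell$, so they are eventually constant. Their limit contains the annihilator of $M$. It also kills $a$ and is $\tau$-stable, so it equals the annihilator of $M$. Thus $\mathcal Pw=M$ for a suitable $\ell$.

Evaluation at $w$ is then surjective on the fibres at $s=i$ for large integers $i$. Applying $\tau^i$ shows that it is surjective at $s=0$.
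\end{proof}

Fix this $\ell$. Give $\A$ the induced filtration, so that $\alpha\in F_j\A$ means $\alpha(F_iJ)\subset F_{i+j}W$ for all $i$. Let $\A_n$ be the lattice of elements of $\A\otimes\Q_p$ that map $J_p$ into $W_n\otimes\Z_p$. By \eqref{eq:fib} and Lemma \ref{lem:frob}(d), for large $p$,
\begin{equation}\label{eq:conj}
\Phi\A_n\Phi^{-1}=\A^{(p)}\qquad\text{whenever }n/p\in m+I.
\end{equation}

\begin{lem}\label{lem:strict}
We have $(F_j\A)w=V\cap F_jW$ for every $j$.
\end{lem}

\begin{proof}
For $u\in J$, let $t(u)\in\Hom(\bigwedge^r\A,\bigwedge^rW)$ be the $r$-th exterior power of the map $\alpha\mapsto\alpha u$. Let $T$ be the span of all the $t(u)$, with basis $t(u_1),\ldots,t(u_k)$. The space $T$ is the image of $\operatorname{Sym}^rJ$ under a map that commutes with $\Phi$. Since $\Phi J_p\subset J_p$, we have $\Phi T_p\subset T_p$ for large $p$.

Choose polynomial bases for $\Lambda_0$ and for the corresponding saturated lattice in $\mathcal P$. In these bases, the $r$-th exterior power of evaluation at $u_i$ has a polynomial matrix $\Theta_i(s)$. Applying $\tau^n$ to the bases and setting $s=0$ gives bases of $W_n\otimes\Z_p$ and $\A_n$, for all $n\geq0$ and large $p$. In these bases $t(u_i)$ has the matrix $\Theta_i(n)$.

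The matrices $\Theta_i(0)$ are linearly independent. So some $k\times k$ minor $q(s)$ formed from the entries of $\Theta_1(s),\ldots,\Theta_k(s)$ is nonzero. If $p\nmid q(n)$, then every element of $T\otimes\Q_p$ that maps $\bigwedge^r\A_n$ into $\bigwedge^rW_n\otimes\Z_p$ belongs to $T_p$. For every large $p$ there is such an $n$ with $n/p\in m+I$.

Since $w\in F_0J$, evaluation at $w$ preserves the filtrations. It has rank $r$, so $t(w)$ is a nonzero element of $F_0T$. Suppose that $t(w)\in F_{-1}T$. Then $t(w)/p$ maps $\bigwedge^r\A^{(p)}$ into $\bigwedge^rW^{(p)}$. By \eqref{eq:fib}, \eqref{eq:conj} and the previous paragraph, $\Phi^{-1}(t(w)/p)\in T_p$. Hence $t(w)/p\in T_p$ for all large $p$, which is impossible.

So $t(w)$ has a nonzero part of degree $0$. This says that the map of associated graded spaces induced by evaluation at $w$ also has rank $r$. Its image is then the whole associated graded space of $V$, and the lemma follows.
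\end{proof}

By Lemma \ref{lem:strict}, $v_0=\alpha w$ for some $\alpha\in F_\delta\A$. Let $p$ be large and $n/p\in m+I$. Then $p^\delta\alpha\in\A^{(p)}$. By \eqref{eq:conj}, the vector $u=\Phi^{-1}(p^\delta\alpha\,\Phi w)$ lies in $(V\otimes\Q_p)\cap(W_n\otimes\Z_p)$. Moreover,
$$
\gamma(u)=p^\delta\gamma(\alpha\,\Phi w)\equiv p^\delta\gamma(v_0)\pmod{p^{\delta+1}},
$$
so that $\nu_p(\gamma(u))=\delta$.

There is a nonzero $q_1\in R[s]$ such that $b,\tau b,\ldots,\tau^{r-1}b$ form part of a basis of $\Lambda_0[1/q_1]$. If $p\nmid q_1(n)$, then $u$ is a $\Z_p$-linear combination of the vectors $(\tau^{n+i}b)(0)$ with $0\leq i<r$. For $n\geq m_0$, their images under $\gamma$ are $(n+i)^ea(n+i)$. Hence $\nu_p(a(n+i))\leq\delta$ for one of these $i$. The reverse inequality holds by (i) when $(n+i)/p\in m+I$. Since $q_1$ has at most $\deg q_1$ roots modulo $p$, we obtain (ii) with $C=m_0+r+\deg q_1$.

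By (i) and (ii), the value of $\Delta_a$ on any nonempty open subinterval of $I$ is, for large $p$, the least value of $\nu_p(a(n))$ with $\{n/p\}$ in that subinterval. So $\Delta_a$ is determined by $a$.

It remains to describe the algorithm. Resolution of singularities is effective \cite{BM}. The space $H$ of Section \ref{sec:frob}, the map $\tau$, the class of $\eta$ and the finitely many $F_j\Lambda_x$ with $0\leq x<1$ are then computed from \v Cech complexes of coherent sheaves.

By Lemma \ref{lem:rel}(c), the space of relations is spanned by vectors of degree at most $6d\mu$. For $m_1=0,1,2,\ldots$, compute the space of vectors of at most this degree whose values at $0,\ldots,m_1$ vanish. Test whether all values of its basis vectors vanish. This is an identity between rational linear combinations of binomial sums, and is decidable \cite{BLS}. The test succeeds for some $m_1$, and it then gives all the relations. Finally, \eqref{eq:delta} is a problem of linear algebra over $\Q(s)$. \qed

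\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

By \eqref{eq:leg} and Theorem \ref{thm:main}(i), condition (a) implies (b). Clearly (b) implies (c). For each prime $p\mid N$, formula \eqref{eq:leg} gives $\nu_p(h(n))=O(\log n)$. So under (b) the denominator of $a(n)/h(n)$ is bounded by a polynomial in $n$, and (d) holds.

Suppose that (a) fails. Both functions are right-continuous step functions. Hence $\Delta_h>\Delta_a$ on a nonempty open subinterval $I'$ of one of the intervals $I$. Take $m$ and $C$ from Theorem \ref{thm:main}(ii), and choose $[y_1,y_2]\subset m+I'$ with $y_1<y_2$.

Let $n$ be large, and let $p$ be a prime with $y_1\leq n/p\leq y_2$. For $0\leq i<C$ we have $(n+i)/p\in m+I'$ and $\nu_p(h(n+i))=\Delta_h((n+i)/p)$. By Theorem \ref{thm:main}(ii), $p$ divides the denominator of one of the numbers $a(n+i)/h(n+i)$. Every large prime arises in this way, so (c) fails.

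By the prime number theorem, the product of these $C$ denominators is at least
$$
\exp\Bigl(\Bigl(\frac1{y_1}-\frac1{y_2}+o(1)\Bigr)n\Bigr).
$$
So (d) fails as well. Finally, (a) is decidable by Theorem \ref{thm:main}(iii). \qed

\section{Consequences of Theorem \ref{thm:main}}\label{sec:cons}

For a sum with the Lucas property, divisibility by the first power of large primes forces divisibility by prime powers.

\begin{cor}\label{cor:lucas}
Let $a$ be a binomial sum with the Lucas property, and let $0<\theta_1<\theta_2\leq1$. Suppose that, for infinitely many primes $p$, we have $p\mid a(n)$ whenever $\theta_1p\leq n<\theta_2p$. Then, for large $p$ and all $n\geq1$,
$$
\nu_p(a(n))\geq\#\{j\geq1:\theta_1\leq\{n/p^j\}<\theta_2\}.
$$
In particular, if $a(n)$ is divisible by all primes in $(n,2n]$ for large $n$, then there is an $N$ such that $\binom{2n}{n}$ divides $a(n)$ in $\Z[1/N]$ for all $n$.
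\end{cor}

\begin{proof}
We may assume that $a(n)\neq0$ for some $n\geq1$. By the Lucas property, for infinitely many $p$ we have $p\mid a(n)$ whenever $\{n/p\}\in[\theta_1,\theta_2)$. Theorem \ref{thm:main}(ii) gives $\Delta_a\geq1$ on $[\theta_1,\theta_2)$, and Theorem \ref{thm:main}(i) gives the bound. For the last assertion take $[\theta_1,\theta_2)=[1/2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calkin}]
Replacing $\zeta$ by a conjugate only permutes the indices $k_i$, so $c(n)$ is an integer. It is a binomial sum over $\Q(\zeta)$, and averaging the rational function in \eqref{eq:diag} over its conjugates shows that it is one over $\Q$. Lucas' theorem for multinomial coefficients, together with the invariance under $\zeta\mapsto\zeta^p$, shows that $c$ has the Lucas property. A cyclic shift of the indices gives $c(n)=\zeta^nc(n)$. Thus $c(n)=0$ unless $\kappa\mid n$.

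The sequence $a(n)=c(\kappa n)$ therefore has the Gauss property, and we may assume that it does not vanish for all $n\geq1$. Let $p>\kappa$ be large and $\{n/p\}\geq1/\kappa$. The last base-$p$ digit of $\kappa n$ is congruent modulo $\kappa$ to $-p\lfloor\kappa\{n/p\}\rfloor$, which is nonzero modulo $\kappa$. Hence $p\mid a(n)$. By Theorem \ref{thm:main}(ii), $\Delta_a\geq1$ on $[1/\kappa,1)$.

The Landau functions of the ratios in the statement take only the values $0$ and $1$, and they vanish on $[0,1/\kappa)$. Theorem \ref{thm:crit} completes the proof.
\end{proof}

Calkin \cite{Ca} also found intervals of primes that divide $f_r(n)=\sum_k\binom nk^r$ for even $r$. We can now include the prime powers.

\begin{cor}\label{cor:even}
Let $r\geq2$ be even. For large $p$ and all $n\geq1$,
$$
\nu_p(f_r(n))\geq\#\{j\geq1:\{n/p^j\}\geq1-1/r\}.
$$
\end{cor}

\begin{proof}
The sequence $f_r$ has the Lucas property. For $n<p$ and $m=p-1-n$, we have
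\begin{equation}\label{eq:power}
f_r(n)\equiv\sum_{k=0}^{p-1}\binom{m+k}{m}^r\pmod p.
\end{equation}
The summand is a polynomial in $k$ of degree $rm$. If $n/p\geq1-1/r$, then $rm<p-1$, and the sum vanishes modulo $p$. Apply Corollary \ref{cor:lucas}.
\end{proof}

The criterion can also show that a sum has no factor of closed form.

\begin{cor}
On $[0,1)$, the Landau function of $f_4$ is the indicator function of $[3/4,1)$. The only integer-valued factorial ratio that divides $f_4(n)$ for all $n$, even after inverting finitely many primes, is $1$.
\end{cor}

\begin{proof}
The proof of Corollary \ref{cor:even} gives $\Delta_{f_4}\geq1$ on $[3/4,1)$. Franel's recurrence (see \cite{De}) reads
$$
(n+1)^3f_4(n+1)=2(2n+1)(3n^2+3n+1)f_4(n)+4n(16n^2-1)f_4(n-1).
$$
So if a power of $p$ divides two consecutive terms with indices below $p$, it divides all later terms up to $f_4(p-1)$.

For $p\equiv1\pmod4$, formula \eqref{eq:power} shows that $p\nmid f_4(3(p-1)/4)$. Also, the congruence $\binom{p-1}{k}\equiv(-1)^k(1-p\sum_{i=1}^k1/i)\pmod{p^2}$ gives $f_4(p-1)\equiv-3p\pmod{p^2}$. By Theorem \ref{thm:main}(i), $\Delta_{f_4}$ vanishes on $[0,3/4)$ and never exceeds $1$.

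Now let $h$ be an integer-valued factorial ratio with $\Delta_h\leq\Delta_{f_4}$. Then $\Delta_h\geq0$. The function $\Delta_h(x)+\Delta_h(1-x)$ is constant outside a finite subset of $[0,1]$, and it vanishes near $1/2$. Hence $\Delta_h=0$ and $h=1$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:end}

The Gauss property cannot simply be dropped. The sequence
$$
a(n)=[t^n](1-9t)^{-1/3}=\frac{3^n}{n!}\prod_{k=0}^{n-1}(3k+1)
$$
is a binomial sum, since its generating function is algebraic \cite{BLS}. For $p\equiv1\pmod3$, its valuation is $\#\{j\geq1:\{n/p^j\}>1/3\}$, which is at least $\nu_p\bigl(\binom{2n}{n}\bigr)$. For odd $p\equiv2\pmod3$ and $n=(p+1)/2$, the prime $p$ divides $\binom{2n}{n}$ but not $a(n)$. Thus condition (c) of Theorem \ref{thm:crit} holds for $h(n)=\binom{2n}{n}$, while (b) fails for every $N$.

Our method says nothing about the primes dividing $N$. In Calkin's theorem and in \eqref{eq:gz} these primes cost at most a constant factor, and we expect this to be true in general.

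\begin{conj}
Let $a$ be as in Theorem \ref{thm:main}, and let $h$ be a factorial ratio with $\Delta_h\leq\Delta_a$. Then there is a positive integer $C$ such that $Ca(n)/h(n)$ is an integer for all $n\geq1$.
\end{conj}

Two further problems remain. Landau's criterion and \eqref{eq:gz} hold for several independent parameters, whereas Theorem \ref{thm:crit} treats one ray $n_i=c_in$ at a time. Is there a Landau function in several variables, with a single exceptional integer $N$? Finally, many of the known divisibilities have $q$-analogues \cite{GJZ,GW}. In view of Theorem \ref{thm:main}(i), we ask which $q$-analogues of $a(n)$ are divisible by the $\Delta_a(n/k)$-th power of the $k$-th cyclotomic polynomial for all large $k$.

\end{document}
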